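\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Bk}{\mathcal B}
\newcommand{\Ck}{\mathcal C}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regular model sets by counting coincidences]
{Regular model sets from unimodular substitution tilings on $\R^d$:
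a proof by counting coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider repetitive primitive substitution tilings on $\R^d$ with a
unimodular expansion map and pure discrete spectrum. Lee, Akiyama and Lee proved
that their control point sets are regular Euclidean model sets when the
expansion map is diagonalizable and its eigenvalues are algebraic conjugates of
equal multiplicity. We give a short proof which uses nothing about substitution
tilings beyond unique ergodicity. A single count of tiles in a supertile gives
both the interior of the windows and the vanishing measure of their boundaries.
Diagonalizability and the condition on conjugates are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Regular model sets are the basic examples of aperiodic structures with pure
discrete spectrum (Schlottmann 2000, Baake \& Grimm 2013), and one would like to
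know when the converse holds. For substitution tilings, pure discrete spectrum
leads to a cut-and-project scheme (CPS) with an abstract internal group (Lee
2007). For unimodular Pisot substitutions on the line, the internal space can be
taken Euclidean and the model sets are regular (Barge \& Kwapisz 2006); another
route to this is indicated in (Allendes Cerda \& Coronel 2020). The theorem on
$\R^d$ is due to (Lee \& Akiyama \& Lee 2020), which we cite as (LAL 2020). It
assumes that the expansion map is unimodular and diagonalizable, and that its
eigenvalues are algebraic conjugates of equal multiplicity. A non-unimodular
version, under the last two assumptions, is given in (Lee 2022).

The proof in (LAL 2020) rests on several substantial theorems. The CPS comes
from the Meyer property (Lee \& Solomyak 2019) and from the rigidity and Pisot
family theorems (Lee \& Solomyak 2012). Open windows come from the algebraic
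coincidence criterion (Lee 2007), applied to a special tiling in the hull. Their
boundaries are handled by a Perron--Frobenius argument as in (Lee \& Moody
2001), and the result is then carried back to the given tiling by the torus
parametrization.

In this paper we prove the theorem without any of these tools. The idea is to
count coincidences instead of producing one. Let $q$ be the absolute value of
the determinant of the expansion map. A supertile of level $n$ has on the order
of $q^n$ tiles, and to each of them corresponds an open set of volume
$\mathrm{const}\cdot q^{-n}$ in the internal space. The sets belonging to tiles
of one type cover the closed window of that type, and we show that all but
$o(q^n)$ of them lie inside the window. So the window has interior points and
its boundary is a null set. These open sets already appear in (Proposition 5.6
(LAL 2020)); it is the count that shortens the argument. The preparatory lemmas
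use known ideas, chiefly from (Solomyak 1997), and are credited where they occur.
We prove all of them, so that the only quoted fact about substitution tilings is
unique ergodicity.

Section \ref{Prelim} contains the definitions and Solomyak's condition on
eigenvalues. In Section \ref{CPS} we obtain the CPS from this condition by
linear algebra, and check that it agrees with the one in (LAL 2020). The count
is made in Section \ref{Count}, and the theorem is deduced in Section
\ref{Main}.

\section{Preliminaries}\label{Prelim}

\subsection{Tilings}

A \emph{tile} is a compact subset of $\R^d$ equal to the closure of its
interior, labelled by a type in $\{1,\dots,\kappa\}$. We deal with translates of
fixed \emph{prototiles} $T_1,\dots,T_\kappa$, whose supports are
$A_1,\dots,A_\kappa$. A \emph{tiling} is a covering of $\R^d$ by such translates
with disjoint interiors, and a \emph{patch} is a finite set of tiles with
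disjoint interiors. A tiling $\Tk$ is \emph{repetitive} if
\[ Y(P)=\{y\in\R^d : P+y\subset\Tk\} \]
is relatively dense for each patch $P\subset \Tk$. Finite local complexity (FLC)
is not assumed. Densities, of discrete sets by counting and of measurable sets
by volume, are taken along the balls $B_R$ centred at the origin.

\subsection{Substitutions}

Let $\phi$ be an expansive linear map of $\R^d$, that is, one whose eigenvalues
all have modulus greater than $1$. Put $q=|\det\phi|$. A \emph{substitution}
$\om$ assigns to each $T_j$ a patch $\om(T_j)$ with support $\phi A_j$. It acts
on tiles by $\om(T_j+x)=\om(T_j)+\phi x$, and on patches and tilings tile by
tile. It is \emph{primitive} if, for some $\ell$, every $\om^\ell(T_j)$ contains
tiles of all types. We call $\phi$ \emph{unimodular} if it is a root of a monic
polynomial in $\Z[x]$ with constant term $\pm1$; then $\phi^{-1}\in\Z[\phi]$.
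(Integrality is also a standing assumption in (Section 3.1 (LAL 2020)).)

Throughout, $\Tk=\om(\Tk)$ is a repetitive fixed point of a primitive
substitution, and $\phi$ is unimodular. \emph{We translate the prototiles so
that each $T_i$ is itself a tile of $\Tk$}, and set
\[ \Lam_i=\{x : T_i+x\in\Tk\},\qquad
   \Dk^n_{ij}=\{a : T_i+a\in\om^n(T_j)\}. \]
Each $\Lam_i$ is uniformly discrete and relatively dense, and it contains $0$.
A tile of $\Tk$ belongs to exactly one patch $\om^n(T)$ with $T\in\Tk$.
Therefore
\begin{equation}\label{subst}
\Lam_i=\bigsqcup_{j\le\kappa}\ \bigsqcup_{a\in\Dk^n_{ij}}(a+\phi^n\Lam_j)
\qquad(n\ge 1),
\end{equation}
and in particular $\Dk^n_{ij}\subset\Lam_i$. Let $L$ be the group generated by
$\Xi=\bigcup_i(\Lam_i-\Lam_i)$, or equivalently by $\bigcup_i\Lam_i$. By
\eqref{subst} we have $\phi L\subset L$, so $\phi L=L$ by unimodularity.

\emph{Control points} are distinguished points $c(T)$ of the tiles $T\in\Tk$. Of
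their definition we need only that $c(T_i+x)=c(T_i)+x$. Thus the control points
of type $i$ form the set
\begin{equation}\label{control}
\Ck_i=\Lam_i+c(T_i).
\end{equation}
In (Section 2.3 (LAL 2020)) they are chosen so that they generate $L$.

\begin{lemma}\label{copies}
For each patch $P\subset\Tk$ there is $c>0$ such that $\phi^nY(P)$ has lower
density at least $c\,q^{-n}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
For some $s>0$, the set $Y(P)$ meets every cube $s(k+[0,1)^d)$, $k\in\Z^d$. So
$\phi^nY(P)$ meets every cell of a lattice of covolume $s^dq^n$.
\end{proof}

\subsection{Pure discrete spectrum}

Let $X_\Tk$ be the closure of $\{\Tk-x: x\in\R^d\}$ in the local rubber
topology. Here two tilings are close when, on a large ball about the origin,
each tile of either one is a small translate of a tile of the other. We use the
following standard fact; see (Solomyak 1997, Lee \& Moody \& Solomyak 2003) for
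the FLC case and (Sections 2--4 (Lee \& Solomyak 2019)) in general. The hull
$X_\Tk$ is a compact metric space of tilings by the same prototiles, it carries
a unique translation-invariant probability measure $\mu$, and
\begin{equation}\label{UE}
\int g\,d\mu=\lim_{R\to\infty}\frac1{\Vol(B_R)}\int_{B_R}g(\Tk-x)\,dx
\qquad\text{for all } g\in C(X_\Tk).
\end{equation}
By the portmanteau theorem, a closed set $X'\subset X_\Tk$ has measure at least
the upper density of $\{x:\Tk-x\in X'\}$.

Write $U_tg(\Sk)=g(\Sk-t)$ for $g\in L^2(\mu)$. A vector $\alpha\in\R^d$ is an
\emph{eigenvalue} of $\Tk$ if there is a non-zero $f\in L^2(\mu)$ with
$U_tf=e^{2\pi i\langle t,\alpha\rangle}f$ for all $t$. By ergodicity we may take
$|f|=1$. The tiling has \emph{pure discrete spectrum} if these eigenfunctions
span a dense subspace of $L^2(\mu)$.

The next lemma and the idea of its proof are from (Solomyak 1997); see (Lee \&
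Solomyak 2019) for tilings without FLC.

\begin{lemma}\label{eigen}
If $\alpha$ is an eigenvalue of $\Tk$ and $z\in L$, then
$e^{2\pi i\langle\phi^nz,\alpha\rangle}\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
It suffices to treat a generator $z\in\Lam_j$. Let $P=\{T_j,T_j+z\}$, and let
$Q$ be a closed ball in the interior of $A_j$. For $y\in Y(P)$, both
$\Tk-\phi^ny$ and $\Tk-\phi^ny-\phi^nz$ contain $\om^n(T_j)$. Hence, for all $x$
in $Z_n=\phi^n(Y(P)+Q)$, the tilings $\Tk-x$ and $\Tk-x-\phi^nz$ agree on a ball
$B_{R_n}$, where $R_n\to\infty$. The sets $y+Q$, $y\in Y(P)$, are disjoint. So
by Lemma \ref{copies} the lower density of $Z_n$ is at least $c'=c\Vol(Q)$.

Let $f$ be an eigenfunction for $\alpha$ with $|f|=1$. Given $\eps>0$, take
$g\in C(X_\Tk)$ with $\|f-g\|_2<\eps$. As $g$ is uniformly continuous, for large
$n$ the closed set $X_n=\{|U_{\phi^nz}g-g|\le\eps\}$ contains $\Tk-x$ for all
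$x\in Z_n$. Then $\mu(X_n)\ge c'$, and
\[ |e^{2\pi i\langle\phi^nz,\alpha\rangle}-1|\sqrt{c'}
   \le\|(U_{\phi^nz}f-f)\,1_{X_n}\|_2\le3\eps. \qedhere \]
\end{proof}

\begin{cor}\label{strong}
If $\Tk$ has pure discrete spectrum, then its eigenvalues span $\R^d$, and
$\|U_{\phi^nz}g-g\|_2\to0$ for all $z\in L$ and $g\in L^2(\mu)$.
\end{cor}

\begin{proof}
The convergence holds for eigenfunctions by Lemma \ref{eigen}, and so for all
$g$. If some $t\ne0$ were orthogonal to all eigenvalues, then $U_{st}$ would be
the identity for all $s\in\R$. Applied to continuous functions, this gives
$\Sk-st=\Sk$ for every $\Sk$ in the support of $\mu$. That is impossible, because
the interior of a tile meets its own small translates.
\end{proof}

\subsection{Cut-and-project scheme}

A \emph{Euclidean CPS over $L$} consists of a finite-dimensional real vector
space $\G$ and a homomorphism $\Psi:L\to\G$ with dense image, such that
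$\widetilde L=\{(x,\Psi(x)):x\in L\}$ is a lattice in $\R^d\times\G$. For
$W\subset\G$, put
\[ \Lam(W)=\{x\in L:\Psi(x)\in W\}. \]
If $W$ is bounded, then $\Lam(W)$ meets each bounded set in a finite set. It is
even uniformly discrete, since $\Lam(W)-\Lam(W)\subset\Lam(W-W)$. As in (LAL
2020), $\Lam(W)$ is a \emph{regular Euclidean model set} if $\ov W$ is compact,
$W^\circ\neq\emptyset$, and $\partial W=\ov W\setminus W^\circ$ has Lebesgue
measure zero.

\section{The cut-and-project scheme of the tiling}\label{CPS}

From now on we assume that $\Tk$ has pure discrete spectrum. We start with a
familiar digit expansion; compare (Lemma 4.5 (Lee \& Solomyak 2008)).

\begin{lemma}\label{digits}
There is a finite set $F\subset L$ such that every point of $\bigcup_i\Lam_i$ is
a finite sum $\sum_{k=0}^n\phi^ka_k$ with $a_k\in F$. In particular, $L$ is
finitely generated.
\end{lemma}

\begin{proof}
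Let $F_0=\bigcup_{i,j}\Dk^1_{ij}$. Applying \eqref{subst} repeatedly to
$x\in\Lam_i$, we get $x=\sum_{k<n}\phi^ka_k+\phi^nx_n$ with $a_k\in F_0$ and
$x_n\in\bigcup_j\Lam_j$. For large $n$ we have
$|x_n|< R:=1+\max_{a\in F_0}|a|\sum_{k\ge1}\|\phi^{-k}\|$. So we can take
$F=F_0\cup\bigcup_j(\Lam_j\cap B_R)$. Then $L$ is generated by $F$ over
$\Z[\phi]$, and $\Z[\phi]$ is a finitely generated group.
\end{proof}

Let $\Pi$ be a $d\times r$ matrix whose columns form a $\Z$-basis of $L$. It is
injective on $\Z^r$, and $\Pi\R^r=\R^d$. Since $\phi L=L$, there is
$M\in GL_r(\Z)$ with $\phi\Pi=\Pi M$. We define
\[ \G=\ker\Pi\subset\R^r,\qquad D=M|_\G. \]
The matrix $M$ is used in this way in (Kenyon \& Solomyak 2010), and the use of
coordinates on $L$ to build a Euclidean CPS goes back to (Lagarias 1999). The
following proof is a matrix form of Pisot's classical rounding argument.

\begin{lemma}\label{contract}
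All eigenvalues of $D$ have modulus less than $1$.
\end{lemma}

\begin{proof}
By Corollary \ref{strong} there is an invertible $d\times d$ matrix $\Theta$
whose rows are eigenvalues of $\Tk$. By Lemma \ref{eigen},
$\Theta\Pi M^n=\Theta\phi^n\Pi=K_n+o(1)$ with integer matrices $K_n$. The integer
matrices $K_{n+1}-K_nM$ tend to $0$, so they vanish for large $n$. Hence there is
an integer matrix $K$ with $K_n=KM^n$ for large $n$, and
\begin{equation}\label{round}
\Theta\phi^n\Pi-KM^n\to0.
\end{equation}
Let $\widehat K$ be the integer matrix with block rows $K,KM,\dots,KM^{r-1}$.
Suppose that $\widehat Ku=0$ with $u\in\Z^r$. By the Cayley--Hamilton theorem,
$KM^nu=0$ for all $n\ge0$, so \eqref{round} gives $\phi^n\Pi u\to0$. As $\phi$ is
expansive, $\Pi u=0$, and thus $u=0$. Being an integer matrix, $\widehat K$ is
therefore injective on $\R^r$ as well.

For $v\in\G$, \eqref{round} gives $KM^nv\to0$. Hence $\widehat KM^nv\to0$, and so
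$D^nv=M^nv\to0$.
\end{proof}

The map induced by $M$ on $\R^r/\G$ is similar to $\phi$, so it has no eigenvalue
in common with $D$. Thus $\R^r=\G\oplus\G^u$, where $\G^u$ is $M$-invariant and
$M|_{\G^u}$ is similar to $\phi$. Let $\Pi^*:\R^r\to\G$ be the projection along
$\G^u$, and define
\begin{equation}\label{scheme}
\Psi:L\to\G,\qquad \Psi(\Pi u)=\Pi^*u\quad(u\in\Z^r).
\end{equation}
Since $\Pi^*$ commutes with $M$ and $|\det M|=1$, we have
\begin{equation}\label{det}
\Psi(\phi x)=D\Psi(x),\qquad |\det D|=q^{-1}.
\end{equation}

\begin{prop}\label{isCPS}
The pair $(\G,\Psi)$ is a Euclidean CPS over $L$. The map $\Psi$ is injective,
and each $\Psi(\Lam_i)$ is bounded.
\end{prop}

\begin{proof}
The linear isomorphism $(\Pi,\Pi^*):\R^r\to\R^d\times\G$ takes $\Z^r$ onto
$\widetilde L$, so $\widetilde L$ is a lattice. In particular, $\Psi(L)$ contains
a basis of $\G$. It also contains the images of this basis under $D^n$, which are
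bases of arbitrarily short vectors. Being a group, $\Psi(L)$ is dense.

The kernel $\Lam(\{0\})$ of $\Psi$ is discrete and invariant under $\phi^{-1}$.
Since $\phi^{-n}\to0$, it is trivial. Finally, Lemma \ref{digits} bounds $|\Psi|$
on $\Lam_i$ by $\max_{a\in F}|\Psi(a)|\sum_{k\ge0}\|D^k\|$.
\end{proof}

The next lemma is needed only to compare our CPS with that of (LAL 2020).

\begin{lemma}\label{unique}
Let $(\G',\Psi')$ be a Euclidean CPS over $L$ such that
$\Psi'(\phi x)=D'\Psi'(x)$ for a linear map $D'$. Then $\Psi'=\theta\circ\Psi$
for a linear isomorphism $\theta:\G\to\G'$. In particular, the two schemes have
the same regular model sets.
\end{lemma}

\begin{proof}
Extend $u\mapsto\Psi'(\Pi u)$ from $\Z^r$ to a linear map $\Pi':\R^r\to\G'$. Then
$\Pi'M=D'\Pi'$. The map $(\Pi,\Pi')$ sends $\Z^r$ bijectively onto a lattice, so
it is a linear isomorphism. Hence $\theta=\Pi'|_\G$ is an isomorphism onto $\G'$,
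and $D'=\theta D\theta^{-1}$. For $v\in\G^u$ we get
$\Pi'v=(D')^n\,\Pi'M^{-n}v\to0$, that is, $\Pi'v=0$. Thus $\Pi'=\theta\Pi^*$.
\end{proof}

\begin{remark}
Suppose that $\phi$ is diagonalizable and its eigenvalues are conjugate, with
minimal polynomial $p$. Then $p(M)=0$, so $M$ is diagonalizable with
characteristic polynomial $p^J$ for some $J$. By Lemma \ref{contract}, the roots
of $p$ that are not eigenvalues of $\phi$ have modulus less than $1$, and $\G$ is
the sum of $J$ copies of the space on which these roots act. This recovers the
Pisot family property and the explicit internal space of (LAL 2020). There $L$ is
written as a free $\Z[\phi]$-module; we do not need it to be free.
\end{remark}

\section{Pure discrete spectrum and coincidences}\label{Count}

Fix an open ball $V\subset\G$ that contains all the compact sets
$\ov{\Psi(\Lam_j)}$, and put $E=\Lam(V)$. The following consequence of pure
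discrete spectrum is known (Solomyak 1997, Lee \& Moody \& Solomyak 2003).

\begin{lemma}\label{density}
For $z\in L$ and $i\le\kappa$, we have
$\dens\bigl(\Lam_i\mathbin{\triangle}(\Lam_i-\phi^nz)\bigr)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The vectors $\Psi(\phi^nz)=D^n\Psi(z)$, $n\ge0$, are bounded. So $\Lam_i$ and all
the sets $\Lam_i-\phi^nz$ lie in one uniformly discrete set $\Lam(V')$, with $V'$
bounded. Take a continuous $h\ge0$ on $\R^d$ with $\int h^2=1$, whose support is
so small that its translates by distinct points of $\Lam(V')$ are disjoint. The
function $g(\Sk)=\sum_{T_i+x\in\Sk}h(x)$ is continuous on $X_\Tk$, and
\[ |U_{\phi^nz}g-g|^2(\Tk-y)
   =\sum_{x\in\Lam_i\triangle(\Lam_i-\phi^nz)}h(x-y)^2 . \]
By \eqref{UE}, the density in question exists and equals
$\|U_{\phi^nz}g-g\|_2^2$. This tends to $0$ by Corollary \ref{strong}.
\end{proof}

\begin{defi}
An element $a\in\Dk^n_{ij}$ is a \emph{coincidence} if $a+\phi^nE\subset\Lam_i$.
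We denote by $\Bk^n_{ij}$ the set of elements of $\Dk^n_{ij}$ that are not
coincidences.
\end{defi}

In other words, $a$ is a coincidence when the tile $T_i+a$ is common to all the
tilings $\Tk-\phi^nz$, $z\in E$. This is the algebraic coincidence of (Lee 2007)
with $E$ in place of $\Xi$. The patches $P_z$ below play the role of the overlaps
in (Solomyak 1997).

\begin{prop}\label{count}
For all $i,j\le\kappa$, we have $\#\Bk^n_{ij}=o(q^n)$ as $n\to\infty$.
\end{prop}

\begin{proof}
For $z\in E$, let $P_z$ be the patch formed by the tiles of $\Tk-z$ that meet
$A_j$. If $T_k+x\in P_z$, then $x\in A_j-A_k$ and
$x\in\Lam_k-z\subset\Lam(V-V)$. Only finitely many $x$ satisfy both conditions,
so \emph{there are only finitely many different patches $P_z$}.

Let $a\in\Dk^n_{ij}$, and let $w$ be any vector with $P_z\subset\Tk-w$. The
tiling $\Tk-\phi^nw$ contains the patch $\om^n(P_z)$, which covers $\phi^nA_j$
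and hence the tile $T_i+a$. So $T_i+a$ belongs to this tiling exactly when it
belongs to this patch:
\begin{equation}\label{local}
a+\phi^nw\in\Lam_i\iff T_i+a\in\om^n(P_z).
\end{equation}
Taking $w=z$, we see that $\Bk^n_{ij}$ is the union over $z\in E$ of the sets
\[ N_n(z)=\{a\in\Dk^n_{ij}:T_i+a\notin\om^n(P_z)\}. \]
Since $N_n(z)$ depends on $z$ only through $P_z$, it is enough to show that
$\#N_n(z)=o(q^n)$ for each fixed $z$.

Consider the patch $P=\{T_j\}\cup(P_z+z)\subset\Tk$. Let $y\in Y(P)$ and
$a\in N_n(z)$. Then $y\in\Lam_j$, so $a+\phi^ny\in\Lam_i$. Also
$P_z\subset\Tk-(y+z)$, so $a+\phi^ny+\phi^nz\notin\Lam_i$ by \eqref{local}. Thus
the sets $a+\phi^nY(P)$, $a\in N_n(z)$, all lie in
$\Lam_i\setminus(\Lam_i-\phi^nz)$, and they are disjoint by \eqref{subst}. Lemmas
\ref{copies} and \ref{density} now give
\[ \#N_n(z)\cdot c\,q^{-n}\le
   \dens\bigl(\Lam_i\mathbin{\triangle}(\Lam_i-\phi^nz)\bigr)\to0. \qedhere \]
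\end{proof}

\section{Main result}\label{Main}

\begin{theorem}\label{main}
Let $\Tk$ be a repetitive primitive substitution tiling on $\R^d$ with a
unimodular expansion map. If $\Tk$ has pure discrete spectrum, then each $\Lam_i$
is a regular Euclidean model set in the CPS \eqref{scheme}.
\end{theorem}

\begin{proof}
Let $O_i$ be the union of all open sets $O\subset\G$ with
$\Lam(O)\subset\Lam_i$, and put
\[ W_i=O_i\cup\Psi(\Lam_i). \]
Since $\Psi$ is injective, $\Lam(W_i)=\Lam_i$. Since $\Psi(L)$ is dense,
$O_i\subset\ov{\Psi(\Lam_i)}$. So $\ov{W_i}=\ov{\Psi(\Lam_i)}$ is compact.

For $a\in\Dk^n_{ij}$, consider the open set $V_{n,a}=\Psi(a)+D^nV$. By
\eqref{det} and $\phi L=L$,
\[ \Vol(V_{n,a})=q^{-n}\Vol(V),\qquad \Lam(V_{n,a})=a+\phi^nE. \]
Hence $V_{n,a}\subset O_i$ whenever $a$ is a coincidence. Applying $\Psi$ to
\eqref{subst} and taking closures, we obtain
\[ \ov{W_i}=\bigcup_{j}\bigcup_{a\in\Dk^n_{ij}}
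   \bigl(\Psi(a)+D^n\,\ov{\Psi(\Lam_j)}\bigr)
   \subset\bigcup_{j}\bigcup_{a\in\Dk^n_{ij}}V_{n,a}. \]
So $\partial W_i\subset\ov{W_i}\setminus O_i$ is covered by the sets $V_{n,a}$
with $a\in\bigcup_j\Bk^n_{ij}$. By Proposition \ref{count},
\[ \Vol(\partial W_i)\le\Vol(V)\,q^{-n}\sum_j\#\Bk^n_{ij}\to0. \]

It remains to see that $O_i\ne\emptyset$. With $\ell$ as in the definition of
primitivity,
\[ \#\Dk^{n+\ell}_{ij}\ \ge\ \#\om^n(T_j)\ \ge\
   q^n\Vol(A_j)/\max_k\Vol(A_k). \]
By Proposition \ref{count} again, $\Dk^n_{ij}$ contains a coincidence $a$ for
large $n$, and then $V_{n,a}\subset O_i\subset W_i^\circ$.
\end{proof}

We now deduce (Theorem 5.9 (LAL 2020)).

\begin{cor}
Let $\Tk$ be as in Theorem \ref{main}, with pure discrete spectrum. Every control
point set $\Ck_i$ is a translate of a regular Euclidean model set. If the control
points lie in $L$, then $\Ck_i$ is itself a regular Euclidean model set in the
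CPS \eqref{scheme}. In particular, under the hypotheses and with the control
points of \textup{(LAL 2020)}, each $\Ck_i$ is a regular Euclidean model set in
the CPS of that paper.
\end{cor}

\begin{proof}
The first assertion follows from \eqref{control}. If $c(T_i)\in L$, then
$\Ck_i=\Lam\bigl(W_i+\Psi(c(T_i))\bigr)$. The CPS of (Section 3.1 (LAL 2020)) is
a Euclidean CPS over the group generated by the control points, which is $L$, and
its embedding $\Psi'$ satisfies $\Psi'(\phi x)=D'\Psi'(x)$ by construction. So
Lemma \ref{unique} applies.
\end{proof}

\begin{remark}
Some authors require a compact window to be the closure of its interior. This
also holds for $\ov{W_i}$. Indeed, given $x\in\Lam_i$ and $n\ge 1$, write
$x\in a+\phi^n\Lam_j$ with $a\in\Dk^n_{ij}$. The non-empty open set
$\Psi(a)+D^nO_j$ lies in $O_i$ by \eqref{subst}. It also lies in $V_{n,a}$, which
contains $\Psi(x)$ and has diameter tending to $0$. Hence $\ov{W_i}=\ov{O_i}$.
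\end{remark}

\section{Further study}

Apart from the integrality of $\phi$, unimodularity entered through the identity
$\phi L=L$. This identity lets a Euclidean internal space detect the sets
$a+\phi^nE$ by windows of volume proportional to $q^{-n}$. Without it the
internal space needs a profinite factor, as in (Lee 2022). It seems likely that
the count of Section \ref{Count} would also remove the diagonalizability and
conjugacy assumptions in that setting, but we do not pursue this here.

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Allendes Cerda, M. \& Coronel, D. (2020). Model sets with Euclidean internal
space. arXiv:2011.14449.

Baake, M. \& Grimm, U. (2013). \emph{Aperiodic Order, Vol.~1: A Mathematical
Invitation}. Cambridge University Press.

Barge, M. \& Kwapisz, J. (2006). Geometric theory of unimodular Pisot
substitutions. \emph{Amer. J. Math.} \textbf{128}, 1219--1282.

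Kenyon, R. \& Solomyak, B. (2010). On the characterization of expansion maps for
self-affine tilings. \emph{Discrete Comput. Geom.} \textbf{43}, 577--593.

Lagarias, J. C. (1999). Geometric models for quasicrystals I. Delone sets of
finite type. \emph{Discrete Comput. Geom.} \textbf{21}, 161--191.

Lee, D.-i., Akiyama, S. \& Lee, J.-Y. (2020). Pure discrete spectrum and regular
model sets in $d$-dimensional unimodular substitution tilings. \emph{Acta Cryst.}
A\textbf{76}, 600--610. Cited as (LAL 2020), with the numbering of
arXiv:2007.11242.

Lee, J.-Y. (2007). Substitution Delone sets with pure point spectrum are
inter-model sets. \emph{J. Geom. Phys.} \textbf{57}, 2263--2285.

Lee, J.-Y. (2022). Pure discrete spectrum and regular model sets on some
non-unimodular substitution tilings. \emph{Acta Cryst.} A\textbf{78}, 437--451.

Lee, J.-Y. \& Moody, R. V. (2001). Lattice substitution systems and model sets.
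\emph{Discrete Comput. Geom.} \textbf{25}, 173--201.

Lee, J.-Y., Moody, R. V. \& Solomyak, B. (2003). Consequences of pure point
diffraction spectra for multiset substitution systems. \emph{Discrete Comput.
Geom.} \textbf{29}, 525--560.

Lee, J.-Y. \& Solomyak, B. (2008). Pure point diffractive substitution Delone
sets have the Meyer property. \emph{Discrete Comput. Geom.} \textbf{39},
319--338.

Lee, J.-Y. \& Solomyak, B. (2012). Pisot family self-affine tilings, discrete
spectrum, and the Meyer property. \emph{Discrete Contin. Dyn. Syst.}
\textbf{32}, 935--959.

Lee, J.-Y. \& Solomyak, B. (2019). On substitution tilings and Delone sets
without finite local complexity. \emph{Discrete Contin. Dyn. Syst.} \textbf{39},
3149--3177.

Schlottmann, M. (2000). Generalized model sets and dynamical systems. In
\emph{Directions in Mathematical Quasicrystals}, CRM Monogr. Ser. \textbf{13},
143--159. Amer. Math. Soc.

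Solomyak, B. (1997). Dynamics of self-similar tilings. \emph{Ergodic Theory
Dynam. Systems} \textbf{17}, 695--738.

\endgroup

\end{document}
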